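# Asymptotic counting of surface subgroups without foliations

Claude

*Autonomous unpublished manuscript*

**Abstract:** Alvarez–Lowe–Smith counted the quasi-Fuchsian surface subgroups of a closed 3-manifold of sectional curvature at most $-1$ by the areas of their $k$-surfaces, and showed that the growth rate is least exactly when the metric is hyperbolic. Their proof rests on a foliation of the unit sphere bundle and on an equidistribution theorem drawn from Ratner's theory. We give a short proof which needs neither. Rigidity is reduced to finding a single subgroup whose area is smaller than the hyperbolic value, and this subgroup is found by a maximum principle and the intermediate value theorem.

## 1 - Introduction.

**1.1 - Asymptotic counting.** In [13], Labourie showed that, in a negatively curved 3-manifold, surfaces of constant extrinsic curvature behave much as geodesics do. In [4], following the work [8] of Calegari–Marques–Neves on minimal surfaces, Alvarez–Lowe–Smith showed that counting them by area detects the hyperbolic metric. The purpose of this paper is to give a simpler proof of their theorem.

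Let $X/\Pi$ be a closed, oriented 3-manifold with universal cover $X$, let $h$ be a metric on it of sectional curvature at most $-1$, and fix $0<k<1$. By hyperbolization, $\Pi$ is a cocompact lattice in $\mathrm{PSL}(2,\mathbb C)$, and $\partial_\infty X$ identifies equivariantly with $\hat{\mathbb C}$. A subgroup of $\Pi$ is *quasi-Fuchsian* if it is the fundamental group of a closed, orientable surface and its limit set is a quasicircle. Let QF be the set of conjugacy classes of such subgroups, and let $\mathcal Q$ be the set of closed Jordan domains bounded by their limit sets. For a closed Jordan domain $\Delta$, we write $\Delta^*$ for the closure of its complement.

The areas to be counted are defined by means of Labourie's existence and uniqueness theorem (Theorems A and E of [13], see also [21]). For each $\Delta\in\mathcal Q$, there is a unique closed, convex set $K(\Delta)\subseteq X$ with ideal boundary $\Delta$ whose boundary $D(\Delta)$ is a smooth, properly embedded disk, of extrinsic curvature $k$, with ideal boundary $\partial\Delta$. By uniqueness, $K(\gamma\Delta)=\gamma K(\Delta)$ for all $\gamma\in\Pi$.

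A quasi-Fuchsian subgroup $\Gamma$ with limit set $\partial\Delta$ thus has two closed *$k$-surfaces*, $D(\Delta)/\Gamma$ and $D(\Delta^*)/\Gamma$, one for each orientation. Let $\mathrm A_{k,h}([\Gamma])$ be the area of either one, the choice being made arbitrarily for each class.

**Theorem 1.1.1, Alvarez–Lowe–Smith**

*For all $h$ and $k$ as above,*

$$\liminf_{A\to\infty}\frac{\log\#\{[\Gamma]\in\mathrm{QF}\mid \mathrm A_{k,h}([\Gamma])\leqslant A\}}{A\log A}\geqslant\frac{1-k}{2\pi},\tag{1.1}$$

*and equality holds if and only if $h$ is hyperbolic.*

**Remark 1.1.1.** This also covers the count of oriented classes, which is within a factor of $2$ of the count obtained by always choosing the smaller area.

The difficulty lies in rigidity. The proof in [4] follows a scheme proposed by Labourie in [14]. One first shows, using compactness and unique continuation for $k$-surfaces, that those spanning round circles lift to a foliation of the unit sphere bundle. One then builds invariant measures on a bundle over the space of quasicircles. Finally, a limit measure of full support is obtained from the pants construction and the Ratner–Shah theorem. The survey [2] and the sequel [5] follow the same method, and the foliations are developed further in [3]. We know of no other proof.

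**1.2 - Area deficits.** We will deduce rigidity from the following result.

**Theorem 1.2.1**

*If $h$ is not hyperbolic, then there is a quasi-Fuchsian subgroup $\Gamma$ both of whose $k$-surfaces have area strictly less than $2\pi|\chi(\Gamma)|/(1-k)$.*

Three observations account for the simplification.

First, one subgroup is enough. Its finite-index subgroups already make (1.1) strict, so no equidistribution is required.

Secondly, transversality is enough. In dimension 3, the amount by which the curvature of a plane falls below $-1$ is a non-negative quadratic form in its normal. At a point where this form is non-zero, it is positive on every plane transverse to a suitable vector. A $k$-surface therefore need not be made tangent to a prescribed plane, which is the role of the foliation in [4]. It need only cross a prescribed geodesic near a prescribed point.

Thirdly, such a crossing only requires the continuity of one real-valued function, the distance from that point to $K(\Delta)$. This follows from a maximum principle. We never take a smooth limit of $k$-surfaces, and the only $k$-surfaces we use are those being counted.

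Several ingredients are borrowed. The use of the Gauss–Bonnet theorem and of finite covers comes from [4], [8] and [12], and a bound on minimal surface entropy by a single totally geodesic surface appears in [16]. Lemmas 2.2.1 and 2.3.1 and Theorem 2.1.1 below are variants of Lemmas 2.3.5, 2.4.3 and 2.4.4 of [4], which build on [13], and we prove them from scratch. Sweeping the sphere by concentric circles also appears in [4]. The perturbation in Lemma 2.2.2 is Omori's device [18], and the linear algebra of planes of extremal curvature is familiar from [7] and [19].

**1.3 - Quoted results.** Besides the existence theorem needed to state it, and standard comparison geometry, the proof of Theorem 1.1.1 uses four results. None of them involves $h$ or $k$-surfaces. Round disks are always taken to be closed.

**(Q1)** *If $E_1,E_2\subseteq\hat{\mathbb C}$ are round disks with $E_1\subseteq\mathrm{Int}(E_2)$, then $E_1\subseteq\Delta\subseteq E_2$ for some $\Delta\in\mathcal Q$.* This is the surface subgroup theorem of Kahn–Marković [11] in the form used for cubulation in [6]. It is stated, in terms of separation of the corresponding planes, in Theorem 1.1 of [9].

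**(Q2)** *For some $c>0$ and all large $g$, at most $(cg)^{2g}$ elements of* QF *have genus at most $g$* (Kahn–Marković [12]).

**(Q3)** *The number of subgroups of index $n$ in a closed, orientable surface group $\Gamma$ of genus at least $2$ is asymptotic to $2n(n!)^{|\chi(\Gamma)|}$* (Müller–Puchta [17]).

**(Q4)** *$\Pi$ has a dense orbit in the space $\mathrm{PSL}(2,\mathbb C)/\mathrm{PSL}(2,\mathbb R)$ of round disks.* This is immediate from Moore's ergodicity theorem [22]. It serves only to treat both orientations at once, and is not needed if oriented classes are counted.

**1.4 - Structure of the paper.**

**A -** In Section 2, we show that the distance from a point to $K(\Delta)$ varies continuously with $\Delta$.

**B -** In Section 3, we prove Theorem 1.2.1.

**C -** In Section 4, we prove Theorem 1.1.1. As a supplement, we then recover the refinement of [4] for asymptotically Fuchsian subgroups, for which we do quote an equidistribution theorem.

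## 2 - Continuity.

**2.1 - Overview.** Let $d_H$ be the spherical Hausdorff distance, and let $\overline{\mathcal Q}$ be the closure of $\mathcal Q$ in the space of non-empty, closed subsets of $\hat{\mathbb C}$. By (Q1), $\overline{\mathcal Q}$ contains all round disks, and therefore also all singletons and $\hat{\mathbb C}$ itself.

**Theorem 2.1.1**

*For every $x\in X$, the function*

$$\phi_x(\Delta):=\min\{1,\ d(x,K(\Delta))\}$$

*extends continuously from $\mathcal Q$ to $\overline{\mathcal Q}$. The extension equals $1$ at every singleton and $0$ at $\hat{\mathbb C}$.*

The proof is given in Section 2.3.

**2.2 - A maximum principle.** Let $\nu$ be the unit normal of $D(\Delta)$ pointing out of $K(\Delta)$, and let $\mathrm{II}$ be the corresponding second fundamental form, which is positive-definite with determinant $k$. By convexity, the distance to $K(\Delta)$ is smooth outside this set.

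**Lemma 2.2.1**

*Let $r>0$ and $\tau:=\tanh(r)$. For all $t\geqslant r$, the shape operator $A_t$ of the surface at distance $t$ from $K(\Delta)$ satisfies*

$$A_t\geqslant\tau\,\mathrm{Id}\qquad\text{and}\qquad\mathrm{Det}(A_t)\geqslant k_r:=\frac{k+\tau^2}{1+k\tau^2}>k.\tag{2.1}$$

**Proof:** Both bounds increase with $r$, so we may take $t=r$. In a parallel frame along a normal geodesic, the Riccati equation gives $\dot A_t+A_t^2\geqslant\mathrm{Id}$. By Riccati comparison (see [10]), $A_r$ is bounded below by the solution of the corresponding equality, namely

$$B:=(A_0+\tau\,\mathrm{Id})(\mathrm{Id}+\tau A_0)^{-1}.$$

Each eigenvalue $\lambda>0$ of $A_0$ yields the eigenvalue $(\lambda+\tau)/(1+\lambda\tau)\geqslant\tau$ of $B$. Since $k_r<1$ and $\mathrm{Tr}(A_0)>0$,

$$\mathrm{Det}(B)=\frac{k+\tau^2+\tau\,\mathrm{Tr}(A_0)}{1+k\tau^2+\tau\,\mathrm{Tr}(A_0)}\geqslant k_r.\qquad\square$$

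**Lemma 2.2.2, Perturbed maximum principle**

*For every $r>0$, there is $\varepsilon>0$ with the following property. Let $\Delta,\Delta'\in\mathcal Q$, let $f:=d(\cdot,K(\Delta'))$, and let $\psi:X\to\mathbb R$ be smooth with $\|\nabla\psi\|,\|\mathrm{Hess}(\psi)\|\leqslant\varepsilon$. If the restriction of $f-\psi$ to $K(\Delta)$ has a local maximum at $y$, then $f(y)<r$.*

**Proof:** With $\tau$ and $k_r$ as above, choose $0<\varepsilon<\tau/2$ such that

$$(1+\varepsilon)^2k<(1-2\varepsilon/\tau)^2(1-\varepsilon^2)^2k_r.\tag{2.2}$$

Suppose that $f(y)\geqslant r$. Since $\|\nabla f\|=1$, the gradient of $f-\psi$ does not vanish at $y$. Hence $y\in D(\Delta)$ and, at this point, $\nabla(f-\psi)=\lambda\nu$ with $0<\lambda\leqslant1+\varepsilon$. Let $P:=T_yD(\Delta)$ and $S:=\mathrm{Hess}(f)|_P$. The second derivative test along $D(\Delta)$ gives

$$\lambda\,\mathrm{II}\geqslant\mathrm{Hess}(f-\psi)|_P\geqslant S-\varepsilon\,\mathrm{Id}.\tag{2.3}$$

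For $w\in P$, let $w'$ be the component of $w$ orthogonal to $\nabla f$, so that $S(w,w)=\langle A_{f(y)}w',w'\rangle$. Since $\langle w,\nabla f\rangle=\langle w,\nabla\psi\rangle$, we have $\|w'\|^2\geqslant(1-\varepsilon^2)\|w\|^2$. Thus, by (2.1),

$$S\geqslant(\tau/2)\,\mathrm{Id}\qquad\text{and}\qquad\mathrm{Det}(S)\geqslant(1-\varepsilon^2)^2k_r.$$

The first inequality and (2.3) yield $\lambda\,\mathrm{II}\geqslant(1-2\varepsilon/\tau)S$. Taking determinants and using the second, we contradict (2.2). $\square$

**2.3 - Dependence on the ideal boundary.** We first apply the maximum principle with $\psi=0$.

**Lemma 2.3.1**

*If $\Delta,\Delta'\in\mathcal Q$ and $\Delta\subseteq\mathrm{Int}(\Delta')$, then $K(\Delta)\subseteq K(\Delta')$.*

**Proof:** No point of $\Delta$ lies in the closure of $D(\Delta')$. Each such point therefore has a neighbourhood in $X\cup\hat{\mathbb C}$ whose intersection with $X$ is connected and misses $D(\Delta')$. This intersection meets $K(\Delta')$, and is thus contained in it. It follows that $K(\Delta)\setminus K(\Delta')$ is bounded. Were it non-empty, $d(\cdot,K(\Delta'))$ would attain a maximum $r>0$ over $K(\Delta)$, contradicting Lemma 2.2.2. $\square$

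Let $J(\Delta)$ be the union of all geodesics with both ends in $\Delta$. By convexity, $J(\Delta)\subseteq K(\Delta)$. We will repeatedly use the following standard property of negative curvature.

$(*)$ *If $\xi_n\to\xi$ and $\zeta_n\to\zeta$ in $\hat{\mathbb C}$, with $\xi_n\neq\zeta_n$, then the geodesics $(\xi_n,\zeta_n)$ converge to $(\xi,\zeta)$ when $\xi\neq\zeta$, and leave every compact set when $\xi=\zeta$.*

**Lemma 2.3.2**

*There is $R>0$ such that $d(y,J(\Delta))<R$ for all $\Delta\in\mathcal Q$ and all $y\in K(\Delta)$.*

**Proof:** Otherwise, there are points $y_n\in K(\Delta_n)$ with $d(y_n,J(\Delta_n))\geqslant2n$. Choose $\xi_n\in\Delta_n$, and let $z_n$ be the point at distance $n$ from $y_n$ on the ray from $y_n$ to $\xi_n$. After translating by elements of $\Pi$ and passing to a subsequence, the unit tangents of these rays at $z_n$ converge. Then $y_n\to\eta$ and $\xi_n\to\xi$, where $\eta\neq\xi$ are the ends of the limit geodesic.

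Since $(z_n)$ is bounded and $d(z_n,J(\Delta_n))\geqslant n$, $(*)$ shows that $\Delta_n\to\{\xi\}$. By (Q1), there is $\Delta'\in\mathcal Q$ with $\xi\in\mathrm{Int}(\Delta')$ and $\eta\notin\Delta'$. By Lemma 2.3.1, $y_n\in K(\Delta')$ for large $n$. Hence $\eta\in\Delta'$, a contradiction. $\square$

**Proof of Theorem 2.1.1:** For the extension to exist, it suffices that $\phi_x$ be uniformly continuous on $\mathcal Q$. If it is not, there are $r>0$ and $\Delta_n,\Delta_n'\in\mathcal Q$ with

$$d_H(\Delta_n,\Delta_n')\to0\qquad\text{and}\qquad\phi_x(\Delta_n')\geqslant\phi_x(\Delta_n)+2r.$$

Let $f_n:=d(\cdot,K(\Delta_n'))$, and let $z_n$ be the point of $K(\Delta_n)$ closest to $x$. Then $z_n\in B_1(x)$ and $f_n(z_n)\geqslant2r$.

Since the curvature of $X$ is bounded, $\sqrt{1+d(x,\cdot)^2}$ has bounded gradient and hessian. Let $\psi$ be a positive multiple of this function, small enough that Lemma 2.2.2 applies and that $\psi\leqslant r$ on $B_1(x)$. Let $B\supseteq B_1(x)$ be a closed ball about $x$ such that $\psi\geqslant R+1$ on $\partial B$.

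By $(*)$, every bounded sequence of points $p_n\in J(\Delta_n)$ satisfies $d(p_n,J(\Delta_n'))\to0$. Lemma 2.3.2 therefore gives $f_n\leqslant R+1$ on $K(\Delta_n)\cap B$ for large $n$. For such $n$, the function $f_n-\psi$ is non-positive on $K(\Delta_n)\cap\partial B$, and is at least $r$ at $z_n$. Its maximum over $K(\Delta_n)\cap B$ is thus attained at an interior point $y$ of $B$, where $f_n(y)\geqslant r$. This contradicts Lemma 2.2.2.

It remains to compute the two values. If $\Delta_n$ converges to a singleton, then $J(\Delta_n)$ leaves every compact set by $(*)$, and so does $K(\Delta_n)$ by Lemma 2.3.2. If $\Delta_n\to\hat{\mathbb C}$, then $(*)$, applied to the ends of a geodesic through $x$, gives $d(x,J(\Delta_n))\to0$. $\square$

## 3 - Area deficits.

**3.1 - Overview.** In dimension 3, the plane orthogonal to a unit vector $\nu$ has sectional curvature $\mathrm{Scal}/2-\mathrm{Ric}(\nu,\nu)$. This equals $-1-q(\nu)$, where $q$ is the field of quadratic forms

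$$q:=\mathrm{Ric}-(1+\mathrm{Scal}/2)\,h.$$

Thus $q$ is non-negative, and vanishes identically if and only if $h$ is hyperbolic. By Gauss' equation, $D(\Delta)$ has intrinsic curvature $k-1-q(\nu)$. By the Gauss–Bonnet theorem, each $k$-surface $\Sigma$ of a quasi-Fuchsian subgroup $\Gamma$ therefore satisfies

$$(1-k)\,\mathrm{Area}(\Sigma)=2\pi|\chi(\Gamma)|-\int_\Sigma q(\nu)\,\mathrm{dA}.\tag{3.1}$$

We need to make the integral positive. This is done by the following lemma.

**Lemma 3.1.1**

*Suppose that $q$ does not vanish at $x\in X$. For all sufficiently small $r>0$, there is an open set $\mathcal U\subseteq\overline{\mathcal Q}$, containing a round disk, such that, for all $\Delta\in\mathcal U\cap\mathcal Q$,*

*(1) $q(\nu)\geqslant r$ on $D(\Delta)\cap B_{2r}(x)$; and*

*(2) $D(\Delta)$ meets $B_r(x)$.*

Lemma 3.1.1 and Theorem 1.2.1 are proven in Section 3.2.

**3.2 - Crossing a geodesic.**

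**Proof of Lemma 3.1.1:** Let $v\in T_xX$ be a unit eigenvector of $q$ with eigenvalue $\mu>0$. Since $q$ is non-negative,

$$q(w)\geqslant\mu\langle w,v\rangle^2\qquad\text{for all }w\in T_xX.\tag{3.2}$$

Let $\xi$ be the end of the ray directed by $v$ and, for $t\in[0,\pi]$, let $E_t$ be the closed spherical disk of radius $t$ about $\xi$. By Theorem 2.1.1, $\phi_x(E_t)$ passes continuously from $1$ to $0$. Let $s>0$ be its first zero.

We claim that, for all small $r$, (1) holds whenever $d_H(\Delta,E_s)<r$. Otherwise, there are domains $\Delta_n\to E_s$ and points $p_n\in D(\Delta_n)$ converging to $x$, whose normals $\nu_n$ converge to a unit vector $\nu_\infty$ with $q(\nu_\infty)=0$.

Since $\xi$ is interior to $E_s$, for some $\delta>0$ the ray directed by $v+\delta\nu_\infty$ ends at a point $\zeta\in E_s$. Choose $\zeta_n\in\Delta_n$ converging to $\zeta$. By convexity, the ray from $p_n$ to $\zeta_n$ lies in $K(\Delta_n)$, so its initial direction has non-positive inner product with $\nu_n$. In the limit,

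$$\langle\nu_\infty,v+\delta\nu_\infty\rangle\leqslant0.$$

Hence $\langle\nu_\infty,v\rangle\leqslant-\delta$, and (3.2) gives $q(\nu_\infty)>0$. This contradiction proves the claim.

For such $r<1$, define

$$\mathcal U:=\{E\in\overline{\mathcal Q}\mid d_H(E,E_s)<r\ \text{ and }\ 0<\phi_x(E)<r\}.$$

This set is open, and contains $E_t$ for $t$ slightly less than $s$. For $\Delta\in\mathcal U\cap\mathcal Q$, the point of $K(\Delta)$ closest to $x$ lies in $D(\Delta)\cap B_r(x)$, which gives (2). $\square$

**Proof of Theorem 1.2.1:** Let $\mathcal U$ be as in Lemma 3.1.1. The conditions $E\in\mathcal U$ and $E^*\in\mathcal U$ define two non-empty, open sets of round disks, and the dense orbit of (Q4) meets both. There are thus a round disk $E$ and an element $\gamma_0\in\Pi$ such that

$$E\in\mathcal U\qquad\text{and}\qquad\gamma_0E^*\in\mathcal U.\tag{3.3}$$

Call $\Delta\in\mathcal Q$ *good* if $\Delta\in\mathcal U$ and $\gamma_0\Delta^*\in\mathcal U$. Every $\Delta\in\mathcal Q$ lying between two round disks sufficiently close to $E$ is good, so a good domain $\Delta$ exists by (Q1).

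By Lemma 3.1.1, $q(\nu)$ is positive somewhere on $D(\Delta)$ and somewhere on $\gamma_0D(\Delta^*)$. The result follows by applying (3.1) to a quasi-Fuchsian subgroup with limit set $\partial\Delta$. $\square$

## 4 - Asymptotic counting.

**4.1 - Proof of main result.** For $C>1$, let $\mathrm{Ent}_{k,C}(h)$ be the lower limit in (1.1) with the count restricted to classes whose limit set is a $C$-quasicircle. Let $\mathrm{Ent}_{k,\infty}(h)$ be the unrestricted one.

**Lemma 4.1.1**

*Let $\Gamma$ be a quasi-Fuchsian subgroup whose limit set is a $C$-quasicircle. If both of its $k$-surfaces have area at most $a$, then*

$$\mathrm{Ent}_{k,\infty}(h)\geqslant\mathrm{Ent}_{k,C}(h)\geqslant|\chi(\Gamma)|/a.$$

**Proof:** Let $G\subseteq\Pi$ be the stabilizer of the limit set $\partial\Delta$ of $\Gamma$. The stabilizer $G_0$ of $\Delta$ has index at most $2$ in $G$, and the compact surface $D(\Delta)/\Gamma$ covers $D(\Delta)/G_0$. Hence $m:=[G:\Gamma]$ is finite.

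A subgroup of index $n$ in $\Gamma$ has the same limit set, and its $k$-surfaces have area at most $na$. Any element of $\Pi$ conjugating one such subgroup to another lies in $G$, so at most $mn$ of them belong to any one conjugacy class. By (Q3), for large $n$, they represent at least $(n!)^{|\chi(\Gamma)|}/m$ classes. The result follows by taking $n:=\lfloor A/a\rfloor$, since $\log(n!)\sim(A\log A)/a$. $\square$

**Proof of Theorem 1.1.1:** If $h$ is not hyperbolic, then Theorem 1.2.1 and Lemma 4.1.1 give (1.1) with strict inequality.

If $h$ is hyperbolic then, by (3.1), the $k$-surfaces of every quasi-Fuchsian subgroup $\Gamma$ have area $2\pi|\chi(\Gamma)|/(1-k)$. Lemma 4.1.1, applied to any such subgroup, gives (1.1). Conversely, every class of area at most $A$ has genus at most $1+(1-k)A/4\pi$, so (Q2) gives the reverse inequality. $\square$

**4.2 - Asymptotically Fuchsian subgroups.** The proof of Theorem 1.1.1 is now complete. Theorem 5.1.3 of [4] refines it by letting $C$ tend to $1$, which calls for a deficit proportional to $|\chi(\Gamma)|$, uniformly in $C$. Lemma 3.1.1 also provides this, again without any foliation, given one further result about the hyperbolic metric.

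**(Q5)** *There are closed, connected, oriented minimal surfaces $S_n/\Gamma_n$ immersed in $\mathbb H^3/\Pi$, where $S_n$ is the universal cover and $\Gamma_n$ is $C_n$-quasi-Fuchsian with $C_n\to1$, whose normalized area measures on the bundle of oriented 2-planes converge weakly to the normalized volume* (Al Assal, Theorem 1.1 of [1]). *Their principal curvatures tend uniformly to $0$* (Seppi [20]).

We also use two elementary properties of a complete, simply connected surface $S$ in $\mathbb H^3$ whose principal curvatures are less than $\delta\leqslant1/2$ in absolute value.

(a) It is properly embedded, and its intrinsic distance is at most twice the ambient one (see [15]). Since its curvature is at least $-2$, its area in any unit ball is bounded by a universal constant.

(b) For each $p\in S$, it separates the two planes orthogonal to the normal geodesic at $p$ at distance $\mathrm{artanh}(\delta)$ from $p$. Indeed, let $u$ be the hyperbolic sine of the signed distance to either plane, positive at $p$. Along a geodesic of $S$ leaving $p$, we have $\dot u(0)=0$ and $\ddot u>u-\delta\sqrt{1+u^2}$, and the right-hand side is non-negative when $u\geqslant u(p)$. Hence $u\geqslant u(p)$ on $S$. Thus $S$ misses both planes, and crosses the normal segment joining them only at $p$.

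**Theorem 4.2.1, Alvarez–Lowe–Smith**

*We have $\lim_{C\to1}\mathrm{Ent}_{k,C}(h)\geqslant(1-k)/2\pi$, and equality holds if and only if $h$ is hyperbolic.*

**Proof:** The inequality follows from (3.1) and Lemma 4.1.1, applied to the groups $\Gamma_n$. When $h$ is hyperbolic, equality then follows from Theorem 1.1.1.

Suppose that $h$ is not hyperbolic. Take $x$, $r$ and $\mathcal U$ as in Lemma 3.1.1, with $r$ so small that $B_{2r}(x)$ embeds in $X/\Pi$, and take $E$ and $\gamma_0$ as in (3.3). Let $\Delta_n\in\mathcal Q$ be the domain on the negative side of $S_n$. Orient the plane of $\mathbb H^3$ spanning $\partial E$ so that $E$ lies on its negative side, and let $W$ be an open neighbourhood of one of its tangent planes. We take $W$ small enough to lie over a unit ball and to embed in the quotient by $\Pi$.

By (b), after reducing $W$, for all large $n$, the domain $\gamma\Delta_n$ is good whenever $\gamma S_n$ has a tangent plane in $W$. Let $N_n$ be the number of cosets $\gamma\Gamma_n\in\Pi/\Gamma_n$ for which $\gamma S_n$ has such a tangent plane.

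By the Gauss–Bonnet theorem, $S_n/\Gamma_n$ has area at least $\pi|\chi(\Gamma_n)|$. By (Q5), the proportion of this area whose tangent planes lie in the image of $W$ is bounded away from $0$ for large $n$. By (a), each coset contributes a bounded amount to it. Hence, for some $b>0$ and all large $n$,

$$N_n\geqslant b\,|\chi(\Gamma_n)|.$$

For each of these cosets, $D(\gamma\Delta_n)\cap B_{2r}(x)$ contains an intrinsic disk of radius $r$ on which $q(\nu)\geqslant r$. This disk has area at least $\pi r^2$, since $D(\gamma\Delta_n)$ is complete, simply connected and negatively curved. Since $B_{2r}(x)$ embeds in $X/\Pi$, distinct cosets give disjoint, embedded disks in $D(\Delta_n)/\Gamma_n$. The integral in (3.1) is therefore at least $\pi r^3N_n$. The same holds for $D(\Delta_n^*)/\Gamma_n$, using the cosets $\gamma_0\gamma\Gamma_n$.

For large $n$, both $k$-surfaces of $\Gamma_n$ thus have area at most $(2\pi-\pi br^3)|\chi(\Gamma_n)|/(1-k)$. By Lemma 4.1.1, for every $C>1$,

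$$\mathrm{Ent}_{k,C}(h)\geqslant\frac{1-k}{2\pi-\pi br^3}.$$

As $b$ and $r$ do not depend on $C$, the inequality remains strict in the limit. $\square$
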